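# Strong equivalence of answer set programs with preferences is decidable for every counting criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study strong equivalence of function-free answer set programs with variables, ordered disjunction and weak constraints, over an infinite domain. A preference criterion may be any function of the numbers of rules satisfied to given degrees and of violated weak-constraint tuples. We prove that strong equivalence is coNEXPTIME-complete for every such criterion, even a non-computable one, once head lengths, weights and levels are bounded. The standard criteria need no such bound. If contexts may not contain preferences, the problem becomes undecidable for three of the five standard criteria. We also settle two questions of Charalambidis, Nomikos and Rondogiannis on the logic of ordered disjunction. Finally, we decide equivalence of count-distinct and average queries with union, negation and comparisons.

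## 1. Introduction

Two programs are strongly equivalent if either can replace the other inside any larger program.

### Previous results

Without preferences, strong equivalence is equivalence in the logic of here-and-there (HT) [18]. It remains decidable for function-free programs with variables [19], where it is coNEXPTIME-complete [13].

For propositional logic programs with ordered disjunction (LPODs) [3, 4], Faber, Tompits and Woltran [14] characterized strong equivalence under the Pareto, inclusion and cardinality criteria. Strong equivalence has also been studied for propositional optimization problems and abstract preference frameworks [15]. Weak constraints were treated in [12], in a form that predates the tuple semantics of the ASP-Core-2 standard [6]. I know of no earlier decidability result over an unbounded domain for LPODs with variables, for that tuple semantics, or for general criteria.

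Charalambidis, Nomikos and Rondogiannis [7] observed that the characterizations in [14] are not equivalence in a logic, and suggested that this may be unavoidable. They obtained a four-valued characterization for the modified semantics of [8]. They left open the "collapsed" version, in which only the true atoms of an answer set are observed.

### New results

1. **Decidability for every criterion (Theorem 1).** This is the main result. It covers programs with variables, and includes all the original LPOD criteria and ASP-Core-2 weak constraints.
2. **Undecidability for ordinary contexts (Theorem 7).** The variant from [14] in which contexts contain no preferences is undecidable for the cardinality, penalty-sum and weak-constraint criteria. It is decidable for Pareto and inclusion.
3. **The two questions of [7] (Theorems 8 and 9).** No truth-functional logic captures the original criteria. If the values of atoms may be restricted, a finite-valued logic exists for Pareto and for none of the others. Collapsed strong equivalence is four-valued equivalence.
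4. **Aggregate queries (Theorem 10).** Equivalence of count-distinct queries, and of average queries, is decidable in the presence of union, negation and comparisons.

Without preferences, a counterexample to strong equivalence shrinks to the constants of one violated rule. With preferences, it may rest on a discrepancy between two counts over the whole domain. We control such discrepancies with the structure of congruences on ℕᵈ and a switching-lemma argument from circuit complexity.

## 2. Definitions and the main theorem

### Programs

Constants are integers; symbolic constants can be numbered. Terms are constants or variables. There are infinitely many predicates of every arity, including 0. A *body* B is a list of atoms, negated atoms `not A`, and comparisons (=, ≠, <, ≤) between terms. A *program* is a finite set of statements of three kinds:

- ordered rules A₁ × … × Aₙ ← B, with n ≥ 1;
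- disjunctive rules A₁ ∨ … ∨ Aₙ ← B, with n ≥ 0 (*constraints* when n = 0);
- weak constraints :∼ B [w@l, t₁, …, tₘ], where the weight w, the level l and the tᵢ are terms.

Statements are *safe*: every variable occurs in a positive body atom. There are no aggregates or arithmetic operations. An *instance* of a statement replaces its variables by constants.

A program is *ordinary* if it has no × and no weak constraints. It is *k-bounded* if its ordered heads have length at most k and its weights and levels are constants in [−k, k].

A *model* is a finite set T of ground atoms that contains a head atom of every rule instance whose body is true in T. The *degree* in T of an ordered rule instance with true body is the least i with Aᵢ ∈ T. All other rule instances have degree 1.

A pair (H,T) is an *HT-model* if T is a model, H ⊆ T, and the following holds for every rule instance whose body is true in T and whose positive body atoms lie in H:

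- if the rule is disjunctive, some head atom lies in H;
- if it is ordered, the first head atom that lies in T lies in H.

A model T is an *answer set* if there is no HT-model (H,T) with H ≠ T. These are the usual notions [4, 5, 18].

Let 𝒜 be the set of ground atoms over finite sets of predicates and constants that include those in the rules of a program. By safety, (T∩𝒜, T) is an HT-model whenever T is a model. Hence every answer set is contained in 𝒜.

### Criteria

The *events* are the pairs (i,j) ≠ (1,1) of positive integers and the triples (w,l,1), (w,l,2) with w,l ∈ ℤ. At a pair of models (I,J), a program P has the following *tokens*:

- its (i,j)-tokens are its distinct ground rules of degree i in I and degree j in J;
- its (w,l,1)-tokens are the distinct tuples [w@l, …] of weak-constraint instances whose body is true in I;
- its (w,l,2)-tokens are defined in the same way from J.

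By safety there are finitely many tokens. A *profile* is a finite multiset of events, written additively. The profile π_P(I,J) contains each event e as many times as P has e-tokens.

A **criterion** is an arbitrary set K of profiles. An answer set J of P is *preferred* if no answer set I ≠ J has π_P(I,J) ∈ K. We assume no transitivity, monotonicity or computability.

There are five **standard criteria**. The first two assign a rank ρ to events:

- *Pareto:* ρ(i,j) = 1 if i > j, and ρ(i,j) = 2 if i < j.
- *Inclusion:* ρ(i,j) = 2j−1 if i > j, and ρ(i,j) = 2i if i < j.

All other events have rank ∞. Let ρ(x) be the least rank occurring in x, with ρ(0) = ∞. Then x ∈ K iff ρ(x) is finite and even.

The other three have K = {x : φ(x) > 0}, where φ is an additive map to a totally ordered abelian group. Below, the εᵢ are unit vectors, and φ vanishes on unlisted events.

- *Cardinality:* φ(i,j) = εᵢ − εⱼ, with sign given by the first nonzero coordinate.
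- *Penalty sum:* φ(i,j) = j − i.
- *Weak constraints:* φ(w,l,1) = −wε_l and φ(w,l,2) = wε_l, with sign given by the highest nonzero coordinate.

These restate the usual definitions (see [4, 6]). For example, inclusion looks at the least degree d at which I and J have different sets of degree-d rules, and asks that the set for I contain the set for J.

### Strong equivalence

A context R can be added to P in two ways. In the union P ∪ R, identical ground rules or tuples from the two parts count once. In the sum P + R they are kept apart: the answer sets are those of P ∪ R, but the profile is π_P + π_R.

Write P ≡_∪ Q if P ∪ R and Q ∪ R have the same preferred answer sets for every program R. Define P ≡₊ Q likewise, using sums.

Let s ≥ 2 be the total length of P and Q, with integers in binary. Let v, with 1 ≤ v ≤ s, bound the number of variables per statement.

**Theorem 1.** *Fix a criterion K, an integer k ≥ 1, and either of ≡_∪ and ≡₊. For k-bounded P and Q, with contexts unrestricted:*

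1. *If P and Q are not strongly equivalent, they are separated by a ground context whose rules use O(v² log s) constants beyond those of P and Q.*
2. *Strong equivalence is coNEXPTIME-complete. For each fixed v it is coNP-complete.*

*For the five standard criteria, both statements hold for all programs, including those with variable weights and levels.*

For a general criterion, the implied constant and the algorithm depend on a finite amount of information about K and k. We do not claim that this information can be computed from a description of K.

## 3. A characterization

Define the *syntactic congruence* of K by

x ∼ y iff, for every profile z, x+z ∈ K ⇔ y+z ∈ K.

It is an equivalence relation, and x ∼ y implies x+z ∼ y+z.

**Lemma 2.** *For Pareto and inclusion, x ∼ y iff ρ(x) = ρ(y). For the other standard criteria, x ∼ y iff φ(x) = φ(y).*

*Proof.* Sufficiency holds because ρ(x+z) = min(ρ(x),ρ(z)) and φ is additive.

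If ρ(x) < ρ(y), an event of rank ρ(x)+1 separates x from y. Such an event exists except for Pareto with ρ(x) = 2, where z = 0 separates them.

The image of φ is closed under negation. So if φ(x) > φ(y), there is a z with φ(z) = −φ(y), and it separates them. ∎

**Proposition 3.** *Consider the following conditions.*

- **(H)** *P and Q have the same HT-models.*
- **(S)** *π_P(I,J) ∼ π_Q(I,J) for all common models I, J.*
- **(U)** *For all common models I, J and events e: if Q has an e-token at (I,J) that P lacks, then π_P(I,J) + e ∼ π_P(I,J); and likewise with P and Q exchanged.*

*Then P ≡₊ Q iff (H) and (S) hold. Also, P ≡_∪ Q iff (H) and (U) hold, and in that case (S) holds too.*

*Proof. Sufficiency.* By (H), P ∪ R and Q ∪ R have the same answer sets, and these are common models. For sums, (S) finishes the proof.

For unions, fix two answer sets. The difference π_{P∪Q∪R} − π_{P∪R} is a sum of events e for which Q has a token that P lacks. Each satisfies π_P + e ∼ π_P. Since π_{P∪R} ≥ π_P coordinatewise, we get π_{P∪Q∪R} ∼ π_{P∪R}. By symmetry, π_{P∪R} ∼ π_{Q∪R}.

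*Necessity of (H).* We follow [18]. Suppose (H,T) is an HT-model of P but not of Q. If T is not a model of Q, replace H by T. Let 𝒜 be the set of ground atoms over the symbols of P, Q and T. Let R consist of:

- the facts in H, and the rules a ← b for a,b ∈ T∖H;
- the constraints ← a for a ∈ 𝒜∖T, and ← not a for a ∈ T.

The only possible answer set of either extension is T. The HT-models of R with second component T are (H,T) and (T,T). If H = T, then T is an answer set of P ∪ R only. Otherwise it is an answer set of Q ∪ R only. A sole answer set is preferred, so R separates the programs.

*Necessity of (S).* Fix common models I, J and a profile z. Take fresh 0-ary atoms p, q, and start with I′ = I ∪ {p} and J′ = J ∪ {q}. For each occurrence of an event in z, do the following.

- For (i,j), take fresh 0-ary atoms c₁, …, cₙ with n = max(i,j). Put c₁ × … × cₙ ← into R, add cᵢ to I′, and add cⱼ to J′.
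- For (w,l,1), put :∼ p [w@l, c] into R, with a fresh constant c. For (w,l,2), use q in place of p.

Let 𝒜 be the set of ground atoms over the symbols of P, Q, I′ and J′. Complete R with the rules

p ← not q,  q ← not p,

a ← p (a ∈ I′),  ← p, a (a ∈ 𝒜∖I′),

a ← q (a ∈ J′),  ← q, a (a ∈ 𝒜∖J′).

Both extensions have exactly the answer sets I′ and J′. At (I′,J′), the context has profile z and shares no token with P or Q. So under either way of adding R, the set J′ is preferred in the extension of P iff π_P(I,J) + z ∉ K. The same holds for Q. As z was arbitrary, either equivalence implies (S).

*Necessity of (U).* Let τ be an e-token of Q that P lacks. Add to the context just built a statement whose only token at (I′,J′) is τ:

- If τ is a ground rule, add τ itself. By (H), the answer sets do not change.
- If τ is a tuple, add :∼ p [τ] or :∼ q [τ], according to e.

The two unions now have profiles π_P + e + z and π_Q + z. Hence P ≡_∪ Q implies π_P + e ∼ π_Q ∼ π_P. ∎

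In these contexts, a constraint ← B can be replaced by f ← B, not f, with f fresh. Weak constraints are unnecessary if K ignores their events. So for propositional LPODs and the four LPOD criteria, propositional LPOD contexts give the same equivalences as our larger class of contexts.

## 4. Two combinatorial lemmas

The first lemma says that every congruence on ℕᵈ is given by thresholds and linear conditions. It belongs to the classical theory of commutative monoids, and property (∗) below is the "slice" property of Eilenberg and Schützenberger [11]. We prove the form we need.

Two vectors lie in the same *κ-cell* if they agree after each coordinate zᵢ is replaced by min(zᵢ,κ).

**Lemma 4.** *Let ∼ be a congruence on (ℕᵈ,+), and let Γ = {(x,y) : x ∼ y} ⊆ ℕ²ᵈ. There is a κ such that, for every κ-cell Z, either Γ∩Z is empty or Γ∩Z = (a+L)∩Z for some vector a and some subgroup L of ℤ²ᵈ.*

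*Proof.* For u,w ∈ ℕ²ᵈ we have

(∗) if a, a+u, a+w ∈ Γ, then a+u+w ∈ Γ.

Indeed, write a = (x,y), u = (u₁,u₂) and w = (w₁,w₂). Then

x+u₁+w₁ ∼ y+u₂+w₁ ∼ x+u₂+w₁ ∼ y+u₂+w₂.

Fix ω ∈ (ℕ∪{∞})²ᵈ. Let X be its set of infinite coordinates, and let ℕ^X denote the nonnegative vectors supported on X. Put

U(ω,b) = {z ∈ ℕ²ᵈ : zᵢ = ωᵢ for i ∉ X, and zᵢ ≥ b for i ∈ X}.

We claim that, for some b, the set Γ∩U(ω,b) is empty or is the intersection of U(ω,b) with a coset.

Suppose it is nonempty for every b. Then any two elements of Γ′ = Γ∩U(ω,0) have a common upper bound in Γ′. For a ∈ Γ′ let

M_a = {u ∈ ℕ^X : a+u ∈ Γ}.

By (∗), M_a is a submonoid, and M_a ⊆ M_{a′} whenever a ≤ a′ in Γ′. So the directed union M of the M_a is a submonoid, and L = M − M is a group.

If u₁,u₂ ∈ M_a and u = u₁−u₂ ∈ ℕ^X, then u ∈ M_{a+u₂}. Hence M = L∩ℕ^X. It follows that M is generated by its minimal nonzero elements. There are finitely many of these by Dickson's lemma, so M = M_a for a single a. Take b at least as large as every coordinate of a. For z ∈ U(ω,b) we have z−a ∈ ℕ^X, and therefore z ∈ Γ iff z−a ∈ L. This proves the claim.

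Choose such a b for every ω. If infinite coordinates are allowed in the sets U(ω,b), they form an open cover of the compact space (ℕ∪{∞})²ᵈ. Take a finite subcover. Let κ exceed all its bounds b and all finite coordinates of its points ω. Then each κ-cell lies inside one member of the subcover. ∎

The second lemma handles linear conditions. Let N be a finite set. A *v-DNF* on N is a function F : 2^N → {0,1} given by a list of subsets of N of size at most v, called *terms*. We set F(S) = 1 iff S contains a term. The number of terms is unrestricted.

**Lemma 5.** *Let G be an abelian group, and let*

f(S) = g₀ + F₁(S)g₁ + … + Fₘ(S)gₘ,

*where gⱼ ∈ G and the Fⱼ are v-DNFs on N. If f(N) ≠ 0 and f(S) = 0 for every proper subset S of N, then*

|N| ≤ 4v⌈log₂(m+1)⌉.

The proof adapts Razborov's encoding proof [21] of Håstad's switching lemma [16].

*Proof.* If m = 0, then f is constant and N is empty. Otherwise put t = ⌈log₂(m+1)⌉ and n = |N|. We may assume n ≥ t.

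For a t-element set Y ⊆ N and a function h on 2^N, define

Δ_Y h = Σ_{U⊆Y} (−1)^{|U|} h(N∖U).

We have Δ_Y f = f(N) ≠ 0, and Δ_Y vanishes on constants. So for every Y there is a j with Δ_Y Fⱼ ≠ 0.

We claim that a v-DNF F has Δ_Y F ≠ 0 for at most (2v)ᵗ sets Y. Fix orders on the terms and on N. Given Y, the following decision tree computes F(N∖U) for an unknown U ⊆ Y.

1. Take the first term containing no element already found to lie in U. If there is none, output 0.
2. If every element of Y in this term has been queried, output 1.
3. Otherwise query whether the first unqueried element of Y in this term lies in U, and return to step 1.

The sets U that reach a leaf of depth less than t form a subcube with a free coordinate, so their contributions to Δ_Y F cancel. Thus, if Δ_Y F ≠ 0, some branch queries all t elements of Y.

For each query on that branch, record the position of the queried element in the current term, together with the answer. There are at most (2v)ᵗ records. A record determines Y, because the current term depends only on the elements queried earlier and their answers. The queried elements can therefore be recovered one at a time. This proves the claim.

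Consequently

$$(n/t)^t\le\binom nt\le m(2v)^t\le(4v)^t,$$

and n ≤ 4vt. ∎

## 5. Proof of Theorem 1

Let C consist of 0 and the constants of P and Q. Call all other constants *new*.

A *witness* is either an HT-model of exactly one of the programs, or a pair of common models violating (S) (for ≡₊) or (U) (for ≡_∪). By Proposition 3, the programs are inequivalent iff a witness exists. The proof of that proposition builds a separating ground context whose rules use only constants of P, Q and the witness.

### Restriction

For a set S of new constants, let I|S consist of the atoms of I whose constants all lie in C ∪ S.

In an instance over C ∪ S, restriction changes the truth value of no literal. Every other instance has a false positive body atom after restriction, by safety. This has two consequences.

- Restrictions of HT-models are HT-models.
- The e-tokens at (I|S, J|S) are exactly the e-tokens at (I,J) that are produced by some instance over C ∪ S.

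An instance has at most v new constants. Hence **the survival of a token is a v-DNF in S**.

If (H) fails, restrict to the constants of one violated instance. This gives a witness with at most v new constants. From now on assume (H).

### Bounding the number of constants

Choose a witness (I,J) whose set N of new constants is as small as possible, and put n = |N|. The total number m of tokens of P and Q satisfies

m ≤ 2s(s+1+n)^v.

For S ⊆ N define profiles x(S), y(S), and define a set W₀ ⊆ N, as follows.

- If the witness violates (S), let x(S) and y(S) be the profiles of P and Q at (I|S, J|S). Let W₀ = ∅.
- If it violates (U), say through an e-token τ of Q that P lacks, let x(S) = π_P(I|S, J|S) and y(S) = x(S) + e. Let W₀ be the set of new constants of one instance producing τ.

In the second case, τ is still a token of Q and not of P whenever S ⊇ W₀. So in both cases minimality gives

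(†) x(N) ≁ y(N), while x(S) ∼ y(S) for W₀ ⊆ S ⊊ N.

*Arbitrary K, with k-bounded programs.* Only d events can occur, where d depends on k. Apply Lemma 4 to the restriction of ∼ to profiles over these events, obtaining κ.

For each program and each event, select κ of its tokens, or all of them if there are fewer. Enlarge W₀ to a set W by adding the new constants of one producing instance for each selected token. Then |W| ≤ (2dκ+1)v. Moreover, all the vectors (x(S),y(S)) with W ⊆ S ⊆ N lie in one κ-cell Z.

If Γ∩Z is empty, then (†) forces N = W. Otherwise Γ∩Z = (a+L)∩Z. In that case define

f(S) = (x(S),y(S)) − a, taken in the group ℤ²ᵈ/L.

Regard f as a function of S∖W ⊆ N∖W. It is a constant plus a combination of at most m v-DNFs, one for each token. By (†), it is nonzero at N∖W and nowhere else. Lemma 5 gives

n ≤ |W| + 4v⌈log₂(m+1)⌉.

*Cardinality, penalty sum and weak constraints, with arbitrary programs.* Take W = W₀ and f(S) = φ(x(S)) − φ(y(S)). Lemmas 2 and 5 give the same inequality.

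*Pareto and inclusion, with arbitrary programs.* Enlarge W₀ so as to preserve one token of least rank for each program that has a token. This preserves both ranks, so (†) gives n ≤ 3v.

In every case n = O(v² log(s+n)). Since v ≤ s, this first gives n = O(s³), and then **n = O(v² log s)**. This proves part 1.

### Bounding the size of constants

Constants between min C and max C have polynomial bit length. List the new constants above max C in increasing order, and those below min C in decreasing order. Describe both lists by their successive gaps, starting from max C and min C respectively.

Replacing these gaps by any positive integers preserves comparisons and HT-models, and maps tokens bijectively. Events change only through variable weights and levels. So we may set every gap to 1, except under the weak-constraint criterion with such variables.

In that case, fix a level at which φ(x(N)) and φ(y(N)) differ. Their difference at the image of this level is an affine function of the gaps. It is not identically zero, so it is nonzero for some choice of gaps in {1,2}.

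### The algorithm

Guess the polynomially many constants of a witness. There are s^{O(v)} instances over these constants and C. Only atoms occurring in those instances matter, so guess the witness on these atoms. Then check the model conditions, list the tokens, and test ∼.

For the standard criteria, the last test uses Lemma 2. For fixed K and k, it uses the finite list of cells and cosets from Lemma 4. Membership in a fixed subgroup of ℤ²ᵈ is a fixed system of linear equations and congruences.

Inequivalence is therefore decidable in nondeterministic time s^{O(v)}. This gives both upper bounds.

### Hardness

Satisfiability of a finite set of function-free first-order clauses without equality is NEXPTIME-complete [17]. Given such a set, with at least one constant, build P as follows. Include a fact dom(c) for each constant c. For each clause ¬A₁ ∨ … ∨ ¬Aᵢ ∨ B₁ ∨ … ∨ Bⱼ with variables X₁, …, Xᵣ, include

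← dom(X₁), …, dom(Xᵣ), A₁, …, Aᵢ, not B₁, …, not Bⱼ.

By Herbrand's theorem, P has a model iff the clauses are satisfiable. By Proposition 3, P is strongly equivalent to the constraint with empty body iff P has no model. Propositional clauses give coNP-hardness in the same way. ∎

**Example 6 (the logarithm is necessary).** Take unary predicates p₁, …, pₙ, and a distinct constant c_U for each nonempty U ⊆ {1,…,n}. Let Q consist of constraints making the pᵢ pairwise disjoint and false on 0, ±1 and all the c_U. Obtain P by adding

:∼ pᵢ(X) [(−1)^{|U|+1}@1, c_U] for every U and every i ∈ U.

By inclusion–exclusion, a model of P has cost 1 if every pᵢ is nonempty, and cost 0 otherwise. So P ≢₊ Q under the weak-constraint criterion. Every witness needs n = Ω(log s) new constants, although v = 1.

## 6. Ordinary contexts

Theorem 1 depends on the ability of contexts to shift profiles.

**Theorem 7.** *Strong equivalence with respect to ordinary contexts is undecidable for the cardinality, penalty-sum and weak-constraint criteria, already for 2-bounded programs. For Pareto and inclusion it is coNEXPTIME-complete.*

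*Proof.* Ordinary contexts have no tokens, and the context built in Proposition 3 for z = 0 is ordinary. So this equivalence holds iff (H) holds and

π_P(I,J) ∈ K ⇔ π_Q(I,J) ∈ K for all common models I, J.

For Pareto and inclusion, a failure survives any restriction that keeps one token of least rank for each program. The algorithm and hardness proof of Section 5 then apply.

For the other criteria, we reduce from the undecidable problem of whether D ∈ ℤ[x₁,…,xₙ] has a zero in ℕⁿ [20]. Write D² = Σ d_α x^α, and put

M = 1 + Σ |d_α| x^α,  E = M² + D².

The polynomial E has nonnegative coefficients. On ℕⁿ we have 0 ≤ D² < M, so M² ≤ E < (M+1)². Thus E(x) is a perfect square iff D(x) = 0.

Use unary predicates p₀, …, pₙ and a 0-ary atom b. In a model, let xᵢ be the number of true pᵢ-atoms. We build programs with these costs:

| | b true | b false |
|---|---|---|
| P | E(x₁,…,xₙ) | x₀² |
| Q | 2E(x₁,…,xₙ) | 2x₀² + 1 |

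Write each entry as a sum of monomials with coefficient 1, allowing repetitions. For each occurrence of a monomial x_{i₁}⋯x_{iᵣ}, take a fresh predicate u and include in the relevant program the rule

u(X₁,…,Xᵣ) × ok ← β, p_{i₁}(X₁), …, p_{iᵣ}(Xᵣ).

Here β is b or `not b`, according to the column. Put the fact ok, and the constraints ← u(X₁,…,Xᵣ) for all these predicates u, into both programs.

The HT-models of both programs are those of this common part, so (H) holds. The number of ground rules of degree 2 is the cost in the table. Under cardinality and penalty sum, the profile at (I,J) lies in K iff I has smaller cost than J. For the weak-constraint criterion, replace each ordered rule by a weak constraint with the same body and the tuple [1@1, c, X₁, …, Xᵣ], using distinct labels c.

The two programs compare models with the same value of b in the same way. Now take a model with b true and P-cost a, and a model with b false and P-cost a′. Program P compares a with a′, while Q compares 2a with 2a′+1. These comparisons differ exactly when a = a′. So the programs are equivalent iff E takes no square value, that is, iff D has no zero. ∎

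## 7. The logic of propositional LPODs

In this section, programs and contexts consist of propositional ordered rules, as in [7].

### The original semantics

A *matrix* is a set V of truth values, with a designated subset and with operations interpreting not, ∧, ×, ← and the empty body. A valuation maps atoms to V. It is a model of a program if every rule receives a designated value. In a *restricted matrix*, atoms may take values only in a fixed subset of V.

A matrix *captures* a criterion if programs are strongly equivalent exactly when they have the same models. Both HT and the logic of [7] are matrices. The abstract characterization logics of [2] need not be truth-functional.

**Theorem 8.** *Consider Pareto, inclusion, cardinality and penalty sum, under either ≡_∪ or ≡₊.*

1. *No matrix, of any cardinality, captures any of them.*
2. *A finite restricted matrix captures Pareto. None captures any of the other three.*

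*Proof.* (1) The programs {a ←} and {a ←; a ← c} are strongly equivalent. Equivalence in a matrix is preserved by substitution, since a may take the value of any formula. A capturing matrix would therefore make

{x × y ←} and {x × y ←; x × y ← c}

strongly equivalent. But at I = {y} and J = {y,c}, their profiles are (2,2) and (2,2)+(1,2). Only the second lies in K, which contradicts (S).

(2) Let rₙ be the rule x × … × x × a × b ←, with n copies of x. If V is finite, two rules rₙ and rₘ with n ≠ m define the same function V³ → V. They then have the same models. However, by Lemma 2, (S) fails for {rₙ} and {rₘ}. It fails at ({a},{b}) for inclusion and cardinality, and at ({x},{a}) for penalty sum.

For Pareto, let atoms take the six values (h,t,t′) ∈ {0,1}³ with h ≤ t. A valuation is then a triple (H,T,T′) with H ⊆ T. Designate a rule when (H,T) is an HT-model of it, T′ is a model of it, and its degree in T is at most its degree in T′.

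This can be computed truth-functionally with finitely many values:

- For a body, record its truth in T and in T′, and whether its positive atoms lie in H.
- For a head, let i and i′ be the first positions true in T and T′, with ∞ meaning none. Record whether each is 1, whether each is finite, how they compare, and whether the i-th atom exists and lies in H.

The record of a concatenation is determined by the records of its parts. The head and body records together determine designation. Let V consist of the atom values, these records, and two values for rules. Define the operations arbitrarily on combinations that do not occur in rules.

Two programs have the same models in this matrix iff they satisfy (H) (take T′ = T) and induce the same weak Pareto preorder on models. That preorder determines the ranks ρ(π(I,J)), and is determined by them. So having the same models means (H) and (S).

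Finally, (S) implies (U) for Pareto: if Q has an e-token, then ρ(e) ≥ ρ(π_Q) = ρ(π_P). Proposition 3 completes the proof. ∎

### Collapsed strong equivalence

The logic of [7, 8] has the values F < F\* < T\* < T. Conjunction is minimum. The literal `not a` has value T if a has value at most F\*, and value F otherwise. A head takes the first value of its atoms that differs from F\*, or F\* if there is none. A rule holds if the value of its head is at least that of its body.

A *four-valued answer set* is a model that avoids T\* and is minimal among all models in the pointwise order generated by F ≺ F\* and F ≺ T\* ≺ T. It is *most preferred* if its set of F\*-atoms is inclusion-minimal among the four-valued answer sets. Programs are *collapsed strongly equivalent* if, in every context, their most preferred answer sets coincide after F\* is replaced by F.

We use one result of [7]: two LPODs have the same four-valued answer sets in every context iff they have the same four-valued models.

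**Theorem 9.** *Two LPODs are collapsed strongly equivalent iff they have the same four-valued models.*

*Proof.* The "if" direction is immediate. For the converse, we first describe the four-valued answer sets (compare [8]).

Represent a valuation by (H,I,Φ), the sets of atoms with value T, with value at least T\*, and with value F\*. It is a model of P iff (H,I) is an HT-model and Φ satisfies the following closure condition. For each rule whose positive body lies in I ∪ Φ and whose negated atoms lie outside I, the set Φ contains all head atoms before the first one in I, or all head atoms if none is in I. Let Φ_P(I) be the least set satisfying this condition.

The four-valued answer sets are exactly the triples (I,I,Φ_P(I)) with I an answer set. Minimality clearly forces this form. Conversely, let (H′,I′,Φ′) be a model below or equal to such a triple, so that I′ ⊆ I and Φ′ ⊆ Φ_P(I). Consider a rule with positive body in H′ and negated atoms outside I. It has a head atom in H′ that is preceded only by atoms of Φ′, and those lie outside I. Hence (H′,I) is an HT-model. It follows that H′ = I′ = I, and then Φ′ = Φ_P(I).

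Now suppose P and Q have different four-valued models. By [7], after adding a common context, we may assume that (I,I,Φ_P(I)) is a four-valued answer set of P but not of Q. Let 𝒜 be the set of atoms of P and Q. With f fresh, add the rules

f ← a, not f (a ∈ 𝒜∖I),  f ← not a, not f (a ∈ I).

These remove all answer sets except I. If I is not an answer set of Q, the programs are now separated.

Otherwise Φ_P(I) ≠ Φ_Q(I). By symmetry, assume there is an a ∈ Φ_P(I)∖Φ_Q(I). With p, q, g fresh, also add

p ← not q,  q ← not p,  g ← p, a.

Both extensions have exactly the answer sets I ∪ {p} and I ∪ {q}. In the extension of Q they have the same F\*-atoms, so both are most preferred. In the extension of P, the first has all the F\*-atoms of the second, and also g. So only I ∪ {q} is most preferred. This difference survives the collapse. ∎

## 8. Count-distinct and average queries

An aggregate query has the form q(x̄, α(y)) ← B₁ ∨ … ∨ Bᵣ. Each Bᵢ is a safe body containing x̄ and y, and may use negation and comparisons. A database is a finite set of ground atoms, over ℤ or over ℚ.

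The *group* of a tuple d̄ consists of the pairs (i,θ) such that the assignment θ satisfies Bᵢ and θ(x̄) = d̄. For each nonempty group, the query returns d̄ together with α of the multiset of values θ(y). Two queries are equivalent if they agree on every database.

Cohen, Nutt and Sagiv [10] decided equivalence for count, sum, max and several other functions, using small-database arguments for groups and idempotent monoids. For count-distinct and average, they proved that *bounded* equivalence is decidable: given n, one can decide whether two queries agree on all databases with at most n constants. Bagheri Hariri and Tannen [1] treated count-distinct queries with comparisons over dense orders, and left discrete orders open. Cohen [9] recently bounded counterexamples for queries mixing set and bag semantics, including some classes with comparisons against constants.

**Theorem 10.** *Over ℤ or ℚ, equivalence of count-distinct queries and equivalence of average queries are decidable. Inequivalent queries of total length s, with at most v variables per body, differ on a database with O(v² log s) constants beyond their own.*

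*Proof.* Choose a database and a tuple d̄ on which the queries differ, with the number n of new constants as small as possible. If exactly one of the two groups of d̄ is empty, restrict the database to one satisfying assignment. This gives n ≤ v.

Otherwise, consider restrictions to sets S that contain the at most v new constants of d̄.

For count-distinct, let f(S) be the difference between the numbers of distinct y-values in the two groups. The survival of each value in each group is a v-DNF.

For average, let

f(S) = Σ_{γ,γ′} (y_γ − y_{γ′}) · [γ and γ′ both survive in S],

where γ and γ′ range over the two original groups, and y_γ is the y-value of γ. Each indicator is a 2v-DNF. We have f(S) ≠ 0 exactly when both restricted groups are nonempty and their averages differ.

In both cases, minimality implies that f is nonzero only at the full set. It has (s+n)^{O(v)} summands. Lemma 5 gives n = O(v² log(s+n)), and hence n = O(v² log s). The implied constant is absolute, so the bounded equivalence test of [10] decides equivalence. ∎
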